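# Optimal energetics of daemonic work extraction via non-ideal QND-energy measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study work extraction assisted by a quantum non-demolition (QND) energy measurement whose pointer is reset at finite temperature. For one such apparatus, Morrone *et al.* recently showed that the daemonic net gain is never positive with isothermal feedback, but can be positive with unitary feedback. Here we optimize both gains over all QND apparatuses, with pointers of any dimension and spectrum. For isothermal feedback we derive an explicit lower bound on the loss. It is always attainable within $k_BT$, and it is exact for qubits, for two-outcome measurements and for Gaussian readout noise. For coherent states the loss is of first order in the measurement strength, although the acquired information is of second order. For unitary feedback we find the exact optimum for every qubit state at every temperature, and for every full-rank state in any dimension at sufficiently low temperature.

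## I. Introduction

Measurement and feedback allow an agent to extract more than the ergotropy of a quantum state [1,2]. A closed cycle must also pay for the measurement and for resetting the apparatus. For an energy measurement this cost is at least $k_BT$ times the Groenewold–Ozawa information gain [3–6]. It is known exactly for projective measurements [4], where the destruction of coherence adds to it [4,7].

Morrone, Albarelli, Giovannetti, Paternostro and Genoni [8] examined this balance for a noisy QND-energy measurement whose pointer is a thermal copy of the system. They proved that the net gain is non-positive when the feedback may use the bath. When the feedback is unitary, they found positive net gains for a qubit.

These findings leave two questions. How much work must a noisy measurement lose, whatever the apparatus? How large can the unitary net gain be? The bounds of Refs. [3–6] do not settle the first question, because the loss is precisely the entropy production that they discard. The second is difficult for coherent states, since a weak measurement might give useful information while leaving most of the coherence available for extraction.

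We address both questions within the accounting of Ref. [8]. Theorems 1 and 2 replace the non-positivity of the isothermal gain by a quantitative bound and establish its tightness. Theorems 3 and 4 give the optimal unitary gain. In the regimes they cover, preserving part of the coherence never pays.

Section II fixes the model. Section III treats arbitrary dimension, first for isothermal and then for unitary extraction. Section IV solves the qubit case, and Section V lists what remains open.

## II. Theoretical framework

### A. Quantum work definitions

The system has Hamiltonian $\hat H=\sum_n\varepsilon_n|n\rangle\langle n|$, with $0=\varepsilon_1<\dots<\varepsilon_d$. Its state $\rho$ has populations $p_n=\rho_{nn}$ and energy $E(\rho)$. The bath has inverse temperature $0<\beta<\infty$, and $\gamma=e^{-\beta\hat H}/Z$ has populations $\gamma_n$.

We write $S$, $H$ and $D$ for the von Neumann, Shannon and relative entropies, in nats. We set $\eta(t)=-t\ln t$, and $C(\rho)=H(p)-S(\rho)$ is the relative entropy of coherence.

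Reversible isothermal extraction yields $\beta^{-1}D(\rho\|\gamma)$. Unitary extraction yields $E(\rho)-E(\tau_\rho)$, where $\tau_\rho$ is the passive state. The passive energy $E(\tau_\rho)=\min_VE(V\rho V^\dagger)$ is concave in $\rho$.

### B. General QND-energy measurements

An *apparatus* consists of a finite-dimensional pointer in a state $\sigma$, a QND interaction $\sum_n|n\rangle\langle n|\otimes U_n$ with unitary $U_n$, and a readout in an orthonormal basis $\{|a\rangle\}$. This class contains the apparatus of Ref. [8]. Every full-rank $\sigma$ is the Gibbs state of some pointer Hamiltonian, and we admit the other states as limits.

For a given outcome $a$, put $|u_n\rangle=U_n^\dagger|a\rangle$. The outcome probability $\pi_a$ and the conditional state $\rho_a$ are determined by

$$\pi_a(\rho_a)_{nm}=\rho_{nm}\langle u_n|\sigma|u_m\rangle,\qquad Q(a|n)=\langle u_n|\sigma|u_n\rangle . \tag{1}$$

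Here $Q(a|n)$ is the probability of $a$ given level $n$. For fixed $n$, the vectors $|u_n\rangle$ form an orthonormal basis as $a$ varies.

The apparatus *realizes* the statistics $P(k|n)$ if $P(k|n)=\sum_aR(k|a)Q(a|n)$ for some stochastic kernel $R$. The label $k$ may be real, in which case $P$ is a density and sums over $k$ are integrals. We denote by $\delta_{nm}$ the total variation distance between $P(\cdot|n)$ and $P(\cdot|m)$.

### C. Work cost and net gains

With a reversible reset, the measurement costs [4,8]

$$\mathcal W_{\rm cost}=\beta^{-1}[H(\pi)-S(\sigma)] . \tag{2}$$

The net gain is the average extracted work, minus this cost, minus the work extractable without measuring. Since the interaction preserves the system's energy, the isothermal net gain is

$$\Delta\mathcal W_{\rm net}=-\beta^{-1}\Sigma,\qquad \Sigma=\sum_a{\rm Tr}\,\eta(\pi_a\rho_a)-S(\rho)-S(\sigma). \tag{3}$$

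The unitary net gain is

$$\Delta\mathcal E_{\rm net}=E(\tau_\rho)-\sum_a\pi_aE(\tau_{\rho_a})-\mathcal W_{\rm cost}. \tag{4}$$

The no-go result of Ref. [8] is $\Sigma\ge0$. Both gains are continuous in $\sigma$.

## III. Work extraction via an arbitrary QND-energy measurement

### A. Isothermal extraction: the unavoidable loss

For a set $X$ of levels, let $\Pi_X$ be the projector onto them and let $f(X)={\rm Tr}\,\eta(\Pi_X\rho\Pi_X)$. Define

$$X_{k,t}=\{n:P(k|n)>t\},\qquad \mathcal L(\rho,P)=\sum_k\int_0^\infty f(X_{k,t})\,dt-S(\rho). \tag{5}$$

**Theorem 1.** *Every apparatus that realizes $P$ satisfies*

$$-\beta\,\Delta\mathcal W_{\rm net}=\Sigma\ \ge\ \mathcal L(\rho,P)\ \ge\ \frac1{\|\rho\|}\sum_{n<m}\delta_{nm}|\rho_{nm}|^2 , \tag{6}$$

*where $\|\rho\|$ is the largest eigenvalue of $\rho$.*

For pure $\rho$, the expression $\mathcal L$ reduces to the layer-cake bound of Li and El Gamal on classical channel simulation [9]; see also Ref. [10]. The integral in Eq. (5) is the Lovász extension of $f$, whose submodularity is known [11]. Theorem 1 extends the classical bound to mixed states and quantum pointers.

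*Proof.* Let $B_n=\sqrt\rho\,|n\rangle\langle n|\sqrt\rho$, so that $f(X)={\rm Tr}\,\eta(\sum_{n\in X}B_n)$. Fix $a$ and put $V_n=\sqrt\sigma\,|u_n\rangle\langle u_n|\sqrt\sigma$. Then $0\le V_n\le\sigma$ and ${\rm Tr}\,V_n=Q(a|n)$.

By Eq. (1), $\pi_a\rho_a$ is the Gram matrix of the vectors $\sqrt\rho|n\rangle\otimes\sqrt\sigma|u_n\rangle$. Hence it has the same nonzero spectrum as $\sum_nB_n\otimes V_n$.

We claim that, for any ordering $n_1,\dots,n_d$ of the levels and $X_i=\{n_1,\dots,n_i\}$,

$${\rm Tr}\,\eta(\pi_a\rho_a)-\sum_np_n\langle u_n|\eta(\sigma)|u_n\rangle\ge\sum_iQ(a|n_i)\,[f(X_i)-f(X_{i-1})]. \tag{7}$$

By continuity assume $\sigma>0$, and relabel so that $n_i=i$. For $\epsilon>0$ and $0\le s\le1$, set

$$\Gamma_i(s)=\epsilon I+\sum_{n<i}B_n+sB_i,\qquad \Omega_i(s)=\epsilon I\otimes\sigma+\sum_{n<i}B_n\otimes V_n+sB_i\otimes V_i .$$

We have $0<\Omega_i\le\Gamma_i\otimes\sigma$. Operator monotonicity of the logarithm therefore gives

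$$\begin{aligned}\frac{d}{ds}{\rm Tr}\,\eta(\Omega_i)&=-{\rm Tr}\big[(B_i\otimes V_i)(1+\ln\Omega_i)\big]\\&\ge-{\rm Tr}\big[(B_i\otimes V_i)(1+\ln\Gamma_i\otimes I+I\otimes\ln\sigma)\big]\\&=Q(a|i)\,\frac{d}{ds}{\rm Tr}\,\eta(\Gamma_i)+p_i\langle u_i|\eta(\sigma)|u_i\rangle .\end{aligned}$$

Integrating over $s$, summing over $i$ and letting $\epsilon\to0$ proves Eq. (7).

For each $k$, choose the ordering in which $P(k|n)$ is non-increasing. Multiply Eq. (7) by $R(k|a)$ and sum over $a$ and $k$. The left side becomes $\Sigma+S(\rho)$. The right side becomes

$$\sum_k\sum_iP(k|n_i)[f(X_i)-f(X_{i-1})]=\sum_k\int_0^\infty f(X_{k,t})\,dt .$$

This is the first inequality of Eq. (6).

For the second, note that $\sum_k\int\Pi_{X_{k,t}}dt=I$. Thus $\mathcal L=\sum_k\int g(X_{k,t})\,dt$, with $g(X)=f(X)-{\rm Tr}[\Pi_X\eta(\rho)]$. The function $\eta(t)+t^2/(2\|\rho\|)$ is concave on $[0,\|\rho\|]$. Jensen's inequality in an eigenbasis of $\Pi_X\rho\Pi_X$ then yields

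$$g(X)\ge\frac{{\rm Tr}[\Pi_X\rho^2]-{\rm Tr}[(\Pi_X\rho\Pi_X)^2]}{2\|\rho\|}=\frac1{2\|\rho\|}\sum_{n\in X,\ m\notin X}|\rho_{nm}|^2 .$$

The pairs $(k,t)$ with $n\in X_{k,t}$ and $m\notin X_{k,t}$ have total measure $\delta_{nm}$, which completes the proof. ∎

### B. Isothermal extraction: optimal apparatuses

Let $\Sigma^\star(\rho,P)$ be the infimum of $\Sigma$ over the apparatuses that realize $P$.

**Theorem 2.** *For every $\rho$ and $P$,*

$$\mathcal L(\rho,P)\le\Sigma^\star(\rho,P)\le\mathcal L(\rho,P)+1 . \tag{8}$$

*Moreover, $\Sigma^\star=\mathcal L$ in each of the following cases:*

1. *$d=2$, where $\mathcal L=\delta_{12}\,C(\rho)$.*
2. *$P$ has two outcomes.*
3. *$P(k|n)=\varphi(k-\varepsilon_n)$ for a unimodal density $\varphi$, such as a Gaussian.*

The constructions adapt classical sampling schemes. Case 3 uses the layered quantizer [12], and the general case uses Poisson rejection sampling [9,13].

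*Proof.* Let $F$ be a random map from levels to outcomes such that each $F(n)$ has distribution $P(\cdot|n)$. Its fibers form a random partition $\mathcal P$ of the levels.

Take a pointer with two registers. The first stores $\mathcal P$ as a diagonal mixture, and the second is a $d$-level counter prepared in $|0\rangle$. Let $U_n$ add to the counter, modulo $d$, the index of the block containing $n$. Read both registers.

Given the outcome $(\mathcal P,X)$, draw $F$ conditionally on $\mathcal P$ and report its value on the block $X$. This realizes $P$, and Eq. (3) becomes

$$\Sigma=\mathbb E\sum_{X\in\mathcal P}f(X)-S(\rho). \tag{9}$$

Equation (9) is unchanged if the counter starts in any diagonal state. Gibbs pointers therefore attain the same loss with arbitrarily small error in $P$. It remains to choose $F$.

*Case 1.* A maximal coupling has $F(1)\ne F(2)$ with probability $\delta_{12}$, giving $\Sigma=\delta_{12}C(\rho)$. Since $g$ vanishes on the empty and full sets, also $\mathcal L=\delta_{12}[g(\{1\})+g(\{2\})]=\delta_{12}C(\rho)$.

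*Case 2.* Draw $t$ uniformly in $[0,1]$, and set $F(n)=1$ if and only if $P(1|n)>t$. Almost surely the blocks are $X_{1,t}$ and $X_{2,1-t}$, so Eq. (9) equals $\mathcal L$.

*Case 3.* The set $\{\varphi>t\}$ is an interval of length $w_t$, and $\int w_t\,dt=1$. Draw $t$ with density $w_t$, and then $y$ uniformly in $[0,w_t)$. Let $F(n)$ be the almost surely unique $k\in y+w_t\mathbb Z$ with $\varphi(k-\varepsilon_n)>t$.

Given $t$, the error $F(n)-\varepsilon_n$ is uniform on $\{\varphi>t\}$, so its unconditional density is $\varphi$. The blocks are the nonempty sets $X_{k,t}$ with $k\in y+w_t\mathbb Z$. Averaging over $y$ and $t$ turns Eq. (9) into $\mathcal L$.

*General case.* Take a unit-intensity Poisson process of points $(k,t,s)$, where $t,s>0$ and $s$ is an arrival time. Each level $n$ is captured by the earliest point with $n\in X_{k,t}$, and $F(n)$ is the label $k$ of that point. Such points arrive at rate one, so $F(n)$ has distribution $P(\cdot|n)$.

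A point at $(k,t,s)$ captures a random set $Y\subseteq X_{k,t}$, which contains each element of $X_{k,t}$ with probability $e^{-s}$. By concavity of ${\rm Tr}\,\eta$,

$$\mathbb Ef(Y)\le{\rm Tr}\,\eta\Big(e^{-s}\sum_{n\in X_{k,t}}B_n\Big)=e^{-s}f(X_{k,t})+se^{-s}\sum_{n\in X_{k,t}}p_n .$$

The captured sets refine $\mathcal P$. Refining can only increase $\sum_Xf(X)$, because pinching does not lower entropy. By the Mecke formula, the expected sum over points is the integral over $(k,t,s)$. Equation (9) thus gives $\Sigma\le\mathcal L+\sum_np_n=\mathcal L+1$. ∎

In particular, the isothermal net gain can vanish if and only if $\rho_{nm}=0$ whenever $\delta_{nm}>0$. Necessity follows from Eq. (6). For sufficiency, choose $F$ equal on levels with identical statistics in Eq. (9).

### C. Unitary extraction

The relevant quantity is

$$G(\rho)=D(\tau_\rho\|\gamma)-C(\rho)=\beta E(\tau_\rho)+\ln Z-H(p). \tag{10}$$

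Let $\Delta\mathcal E^\star_{\rm net}$ be the supremum of Eq. (4) over all apparatuses. By continuity, it is also the supremum over Gibbs pointers.

**Theorem 3.** *For every full-rank $\rho$ there is a finite $\beta_0$, depending on $\rho$ and $\hat H$, such that*

$$\Delta\mathcal E^\star_{\rm net}=\beta^{-1}\big[D(\tau_\rho\|\gamma)-C(\rho)\big]\qquad\text{for all }\beta\ge\beta_0 . \tag{11}$$

The proof has three steps. The first two will also be used for the qubit.

**Step 1: attainability.** We show that

$$p\text{ majorized by }\gamma\quad\Longrightarrow\quad\Delta\mathcal E^\star_{\rm net}\ge G(\rho)/\beta . \tag{12}$$

The hypothesis holds for all large $\beta$ when every $p_n>0$. The construction combines the reversible feedback design of Horowitz and Parrondo [14] with the embezzling distribution of van Dam and Hayden [15].

Write $p=\sum_{k=1}^Kr_k\gamma^{(k)}$ as a mixture of permutations of $\gamma$, with $r_k>0$. Put $P(k|n)=r_k\gamma^{(k)}_n/p_n$.

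Take a pointer with basis $|k,i\rangle$, $1\le i\le N$. Let $\sigma$ be diagonal with nonzero eigenvalues $\mu_j=1/(jh_N)$, where $1\le j\le N$ and $h_N=\sum_{j\le N}1/j$. Let $U_n$ be a permutation that moves $\mu_j$ to the pair $(k,i)$ with the $j$th largest value of $P(k|n)/i$.

That value is at least $1/(j+K)$, because $\sum_k\min\{N,\lfloor(j+K)P(k|n)\rfloor\}\ge j$. Hence

$$D\big(Q(\cdot|n)\,\big\|\,P(\cdot|n)\otimes\mu\big)\le\sum_j\mu_j\ln\Big(1+\frac Kj\Big)\le\frac{2K}{h_N}\xrightarrow[N\to\infty]{}0 .$$

By Pinsker's inequality, the distribution of $k$ given $n$ tends to $P(\cdot|n)$. Since $H(Q(\cdot|n))=S(\sigma)$, the quantity $\beta\mathcal W_{\rm cost}$ is the mutual information between level and outcome. Therefore

$$\beta\mathcal W_{\rm cost}\le\sum_np_nD\big(Q(\cdot|n)\,\|\,r\otimes\mu\big)\ \longrightarrow\ \sum_{n,k}p_nP(k|n)\ln\frac{P(k|n)}{r_k}=H(p)-S(\gamma).$$

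As feedback, apply the permutation that maps $\gamma^{(k)}$ to $\gamma$. The final mean energy tends to $E(\gamma)$. Substitution in Eq. (4) gives Eq. (12).

**Step 2: an outcome-by-outcome balance.** For upper bounds we may assume $\sigma>0$. Fix an outcome $a$ and define

$$\Lambda=\frac{\sigma}{\pi_a},\qquad \ell_n=\langle u_n|\Lambda|u_n\rangle,\qquad x_n=p_n\ell_n,\qquad |v_n\rangle=\sqrt{\Lambda/\ell_n}\,|u_n\rangle .$$

The $x_n$ are the populations of $\rho_a$, and the $|v_n\rangle$ are unit vectors. They satisfy

$$(\rho_a)_{nm}=\rho_{nm}\sqrt{\ell_n\ell_m}\,\langle v_n|v_m\rangle,\qquad\langle v_n|\Lambda^{-1}|v_n\rangle=1/\ell_n . \tag{13}$$

Let $e_a=\sum_nx_n\langle v_n|\ln(\Lambda/\ell_n)|v_n\rangle$. Summing over outcomes gives $\sum_a\pi_ae_a=\sum_np_nH(Q(\cdot|n))-S(\sigma)$. By the symmetry of mutual information, $\beta\mathcal W_{\rm cost}=H(p)-\sum_a\pi_a[H(x)-e_a]$. Thus

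$$\beta\,\Delta\mathcal E_{\rm net}=G(\rho)-\sum_a\pi_a\,[G(\rho_a)+e_a]. \tag{14}$$

Let $\psi(y)=\ln y+1/y-1\ge0$. For any strictly positive distribution $q$, Eq. (13) gives

$$\Xi(q):=D(x\|q)+e_a=\sum_nx_n\langle v_n|\psi(\Lambda p_n/q_n)|v_n\rangle . \tag{15}$$

The choice $q=x$ shows that $e_a\ge0$, and hence $\mathcal W_{\rm cost}\ge0$.

**Step 3: every outcome obeys $G(\rho_a)+e_a\ge0$ at low temperature.** Together with Eqs. (12) and (14), this proves Theorem 3.

Since $\rho$ has full rank, we can write $\rho=\nu\,{\rm diag}(p)+(1-\nu)\rho'$. Here $0<\nu<1$, and $\rho'$ is a state with populations $p$. Correspondingly, $\rho_a=\nu\,{\rm diag}(x)+(1-\nu)\rho'_a$.

Relabel the entries of $\rho$, $p$ and $u_n$ so that $x_1\ge\dots\ge x_d$, and write $\Xi=\Xi(\gamma)$. Define

$$\beta_j=\beta(\varepsilon_{j+1}-\varepsilon_j),\qquad t_j=\sum_{n>j}x_n-\sum_{n>j}\lambda_n(\rho'_a),\qquad 1\le j<d,$$

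where the eigenvalues $\lambda_n$ are in decreasing order. Concavity of the passive energy gives

$$G(\rho_a)+e_a\ge\Xi-(1-\nu)\sum_j\beta_jt_j . \tag{16}$$

It suffices to show $\sum_j\beta_jt_j\le(1+o(1))\,\Xi$ as $\beta\to\infty$, uniformly over apparatuses and outcomes.

Set $\zeta=(\beta\varepsilon_d)^{-2}$ and $\theta_j=\zeta\gamma_j$. Introduce the measures $\omega_n(J)=p_n\langle u_n|\Lambda\,1_J(\Lambda)|u_n\rangle$, which have total mass $x_n$. They satisfy

$$\Xi=\sum_n\int\psi(\lambda p_n/\gamma_n)\,d\omega_n(\lambda),\qquad\sum_n\omega_n((0,\theta])\le\theta .$$

The weight lying on the wrong side of the threshold $\theta_j$ is $m_j=\alpha_j+\alpha'_j$, where

$$\alpha_j=\sum_{n>j}\omega_n((\theta_j,\infty)),\qquad\alpha'_j=\sum_{n\le j}\omega_n((0,\theta_j]).$$

*(a) Misplaced weight is expensive.* Put $\kappa=[1-\ln(\zeta\min_np_n)]/\min_j\beta_j$, which tends to zero. Consider a level $n$ and a value $\lambda$.

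- Suppose $\lambda>\theta_j$ for some $j<n$, and take the smallest such $j$. Using $\psi(y)\ge\ln y-1$, we get $\psi(\lambda p_n/\gamma_n)\ge(1-\kappa)\ln(\gamma_j/\gamma_n)=(1-\kappa)\sum_{j\le i<n}\beta_i$.
- Suppose $\lambda\le\theta_j$ for some $j\ge n$. For large $\beta$, we get $\psi(\lambda p_n/\gamma_n)\ge\psi(\zeta)\ge\beta\varepsilon_d=\sum_i\beta_i$.

These two situations exclude each other. Integrating gives

$$(1-\kappa)\sum_j\beta_jm_j\le\Xi . \tag{17}$$

Take $\beta$ so large that also $\zeta\le1/16$ and $(1-\kappa)\min_j\beta_j\ge15$. Then $m:=\sum_jm_j\le\Xi/15$.

*(b) Misplaced weight controls $t_j$.* We claim that

$$t_j\le(1+16\zeta)\,m_j+7\zeta\,\Xi . \tag{18}$$

If $\Xi\ge\gamma_j/7$, this follows from $t_j\le\sum_{n>j}x_n\le\alpha_j+\theta_j$.

Suppose instead that $\Xi<\gamma_j/7$, so that $m\le\gamma_j/100$. Then $x_n\ge\gamma_n/2$ for all $n\le j$. Otherwise we would have $\Xi\ge D(x\|\gamma)\ge\gamma_n(1-\ln2)/2>\gamma_j/7$.

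Write $\rho'_a=M^\dagger M$, where column $n$ of $M$ is $\sqrt{\rho'}|n\rangle\otimes\sqrt\Lambda|u_n\rangle$. Let $M_+$ and $M_-$ be the projections of $M$ onto $\Lambda>\theta_j$ and $\Lambda\le\theta_j$. Let $\Pi$ project onto the levels $n\le j$, and put $\bar\Pi=I-\Pi$. In Hilbert–Schmidt norm,

$$\|M_+\bar\Pi\|_2^2=\alpha_j,\qquad\|M_-\Pi\|_2^2=\alpha'_j,\qquad\|M_-\|_2^2\le\theta_j .$$

For each $n\le j$, keep only the part of column $n$ in the window $\theta_n<\Lambda\le\theta_{n-1}$, with $\theta_0=\infty$. The kept parts are mutually orthogonal, and each has squared norm at least $\gamma_j/2-m$. The discarded parts have total squared norm at most $m$. Hence the smallest singular value of $M_+$ on the range of $\Pi$ is at least

$$\sqrt{\gamma_j/2-m}-\sqrt m\ \ge\ \sqrt{\gamma_j}/2 .$$

Let $\Pi'$ project onto eigenvectors of the $d-j$ smallest eigenvalues of $\rho'_a$. Since $\Pi'$ and $\bar\Pi$ have equal rank, $\xi:=\|\Pi\Pi'\|_2=\|\bar\Pi(I-\Pi')\|_2$. The singular-value bound and the triangle inequality give

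$$\tfrac12\sqrt{\gamma_j}\,\xi\le\|M_+\Pi'\|_2+\sqrt{\alpha_j}. \tag{19}$$

Next expand $M_-\Pi'=M_-\bar\Pi\Pi'+M_-\Pi\Pi'$. The first term has squared norm at least $\|M_-\bar\Pi\|_2^2-\theta_j\xi^2$. The cross term has modulus at most $2\sqrt{\alpha'_j\theta_j}\,\xi\le\alpha'_j+\theta_j\xi^2$. Therefore

$$\begin{aligned}t_j&=\alpha_j+\|M_-\bar\Pi\|_2^2-\|M_-\Pi'\|_2^2-\|M_+\Pi'\|_2^2\\&\le m_j+2\theta_j\xi^2-\|M_+\Pi'\|_2^2 .\end{aligned}$$

Equation (19) implies $2\theta_j\xi^2\le16\zeta(\|M_+\Pi'\|_2^2+\alpha_j)$. As $16\zeta\le1$, Eq. (18) follows.

*(c) Conclusion.* Equations (17) and (18) give

$$\sum_j\beta_jt_j\le\Big[\frac{1+16\zeta}{1-\kappa}+\frac7{\beta\varepsilon_d}\Big]\Xi .$$

The bracket depends only on $\beta$, $\hat H$ and $\min_np_n$, and it tends to one. Once it is below $1/(1-\nu)$, the right side of Eq. (16) is non-negative. ∎

## IV. Optimal work extraction from a qubit

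Following Ref. [8], we take a unit energy gap and a Bloch vector of length $v$, with component $v_z$ along the energy axis. We use

$$k_\beta=\tanh(\beta/2),\qquad\phi(z)=\tfrac{1+z}2\ln(1+z)+\tfrac{1-z}2\ln(1-z).$$

### A. Isothermal extraction

Theorem 2 gives, for any prescribed statistics,

$$\max\Delta\mathcal W_{\rm net}=-\beta^{-1}\,\delta_{12}\,[\phi(v)-\phi(v_z)]. \tag{20}$$

The apparatus of Ref. [8] has $\delta_{12}=k_\beta$ and loses $\beta^{-1}[\phi(v)-\phi(v_z)]$. The same statistics can therefore be obtained with the loss multiplied by $k_\beta$, and no smaller factor is possible.

For Gaussian noise of standard deviation $s$, one has $\delta_{12}={\rm erf}[1/(2\sqrt2\,s)]$. The optimal loss then decays as $1/s$, whereas the mutual information between level and outcome decays as $1/s^2$. For a coherent state, the loss per unit of information diverges as the measurement weakens.

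### B. Unitary extraction

Equation (10) now reads

$$G(\rho)=\ln\cosh(\beta/2)+\phi(v_z)-\beta v/2 . \tag{21}$$

For $v<1$, this function of $\beta$ has its minimum $-C(\rho)\le0$ at $k_\beta=v$, and afterwards increases without bound. Let $\beta_c$ be its unique zero with $k_{\beta_c}\ge v$. For $v=1$, set $\beta_c=\infty$.

**Theorem 4.** *For every qubit state and every temperature,*

$$\Delta\mathcal E^\star_{\rm net}=\begin{cases}0,&\beta\le\beta_c,\\[1mm] \dfrac{\ln\cosh(\beta/2)+\phi(v_z)}{\beta}-\dfrac v2,&\beta>\beta_c .\end{cases} \tag{22}$$

The proof rests on an inequality that bounds the cost of preserving coherence.

**Lemma.** *Let $p,q$ be strictly positive binary distributions, $\Lambda>0$, and $|v_1\rangle,|v_2\rangle$ unit vectors. Then*

$$\sum_{n=1}^2p_n\langle v_n|\psi(\Lambda p_n/q_n)|v_n\rangle\ge|\langle v_1|v_2\rangle|^2\,D(p\|q). \tag{23}$$

*Proof.* Assume $D:=D(p\|q)>0$, since otherwise there is nothing to prove. Label the levels so that $w_n=\ln(q_n/p_n)$ satisfies $w_2<0<w_1$. Put

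$$\chi(t)=t+e^{-t}-1,\qquad r_n(w)=\sqrt{p_n\,\chi(w-w_n)} .$$

Then $r_1(w)^2+r_2(w)^2=D+\chi(w)$. We first show that

$$h(w):=r_1(0)\,r_1(w)+r_2(0)\,r_2(w)\ge D\quad\text{for all real }w. \tag{24}$$

We have $h(0)=D$ and $h'(0)=0$. Outside $[w_2,w_1]$, both $r_n$ grow with the distance from that interval. Inside it, $r_1'<0<r_2'$. It is therefore enough that $r_2'/|r_1'|$ be non-decreasing on $(w_2,w_1)$.

With $s(t)={\rm sgn}(t)\sqrt{\chi(t)}$, this ratio is proportional to $s'(w-w_2)/s'(w-w_1)$. Writing $y=e^{-t}$, differentiation gives

$$(1-y)\Big[(\ln s')'(t)+\tfrac13\Big]=\frac{1+2y}3-\frac{(1-y)^2}{2(y-1-\ln y)}\ \ge\ 0 .$$

The last inequality is a standard step in proofs of Pinsker's inequality. It holds because $y-1-\ln y-\frac{3(1-y)^2}{2(1+2y)}$ vanishes at $y=1$ and has derivative $\frac{(y-1)^3}{y(1+2y)^2}$.

Thus $(\ln s')'\ge-1/3$ for $t>0$, and $(\ln s')'\le-1/3$ for $t<0$. Since $w-w_2>0>w-w_1$, the ratio is non-decreasing, and Eq. (24) follows.

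Let $\Lambda$ have eigenvalues $\lambda_j$, and let $v_{nj}$ be the components of $|v_n\rangle$ in its eigenbasis. Put $T_n=\sum_j|v_{nj}|^2r_n(\ln\lambda_j)^2$, so that the left side of Eq. (23) is $T_1+T_2$. Equation (24) and two applications of Cauchy–Schwarz give

$$D\,|\langle v_1|v_2\rangle|\le\sum_j|v_{1j}||v_{2j}|\,h(\ln\lambda_j)\le\sum_nr_n(0)\sqrt{T_n}\le\sqrt{D\,(T_1+T_2)} .$$

Squaring proves the lemma. ∎

*Proof of Theorem 4.* First let $\beta>\beta_c$, so that $G(\rho)>0$ and $|v_z|<k_\beta$. Then $p$ lies strictly between the two permutations $\gamma^\pm$ of $\gamma$, and Eq. (12) gives the lower bound. By Eq. (14), it remains to show $G(\rho_a)+e_a\ge0$ for each outcome.

Let $\rho_a$ have Bloch component $z$ and Bloch length $\sqrt{z^2+4|(\rho_a)_{12}|^2}$. With a suitable labeling of $\gamma^\pm$,

$$\Xi(\gamma^\pm)=\ln\cosh(\beta/2)+\phi(z)+e_a\mp\beta z/2 .$$

Comparison with Eq. (21) shows that

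$$G(\rho_a)+e_a\ge0\iff\Xi(\gamma^+)\,\Xi(\gamma^-)\ge\beta^2|(\rho_a)_{12}|^2 . \tag{25}$$

In the same way, $G(\rho)\ge0$ means $D(p\|\gamma^+)D(p\|\gamma^-)\ge\beta^2|\rho_{12}|^2$.

Label the levels so that $\ell_1\ge1\ge\ell_2$. Among $\gamma^\pm$, let $q'$ be the one with $q'_1<p_1$, and let $q$ be the other. The function $x_1\mapsto D(x\|q')$ is convex and vanishes at $q'_1<p_1\le x_1$. Hence

$$\Xi(q')\ge D(x\|q')\ge\frac{x_1-q'_1}{p_1-q'_1}\,D(p\|q')\ge\ell_1D(p\|q').$$

For $q$, we use $x_n\ge\ell_2p_n$ in Eq. (15) and apply the lemma:

$$\Xi(q)\ge\ell_2\,|\langle v_1|v_2\rangle|^2D(p\|q).$$

Multiplying the two bounds and using Eq. (13) gives

$$\Xi(q)\,\Xi(q')\ge\beta^2\ell_1\ell_2|\langle v_1|v_2\rangle|^2|\rho_{12}|^2=\beta^2|(\rho_a)_{12}|^2 .$$

By Eq. (25), this settles the case $\beta>\beta_c$.

For fixed $\sigma$ and $U_n$, the gain (4) is non-decreasing in $\beta$, because $H(\pi)-S(\sigma)\ge0$. The supremum is therefore non-decreasing too. It tends to zero as $\beta\downarrow\beta_c$, and not measuring gives zero, so it vanishes for $\beta\le\beta_c$. Finally, if $v=1$ then $E(\tau_\rho)=0$ and Eq. (4) is non-positive. ∎

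For $k_\beta\ge|v_z|$, the net gain found in Ref. [8] can be written as

$$\beta^{-1}\big[\ln\cosh(\beta/2)+\phi(k_\beta v_z)\big]-v/2 .$$

Above the threshold, Eq. (22) exceeds it by $\beta^{-1}[\phi(v_z)-\phi(k_\beta v_z)]$. That apparatus is therefore optimal when $v_z=0$, and strictly suboptimal otherwise.

For example, the state with $v=v_z=1/2$ has $\beta_c=\ln3$. At this temperature the apparatus of Ref. [8] still has a strictly negative net gain. An optimized pointer has a positive gain at every lower temperature.

## V. Conclusions & outlooks

We have optimized the daemonic net gain over all QND-energy measurements. With isothermal feedback, any measurement that distinguishes two coherently superposed levels has a strictly negative net gain. Its minimal loss is given by Eq. (5), exactly for qubits, two outcomes and unimodal additive noise, and within $k_BT$ in general.

With unitary feedback, the best strategy for a qubit is either not to measure or to pay the full coherence loss $k_BT\,C(\rho)$. The second alternative is optimal in every dimension for full-rank states at low temperature.

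These optima assume a reversible reset and a freely chosen pointer Hamiltonian, and the unitary one is in general approached as the pointer dimension grows. We have not determined the exact isothermal loss for arbitrary statistics, nor the unitary optimum for $d>2$ at all temperatures. The trade-off between net gain and pointer dimension is a further open problem.

## References

[1] A. E. Allahverdyan, R. Balian and Th. M. Nieuwenhuizen, Europhys. Lett. **67**, 565 (2004).

[2] G. Francica, J. Goold, F. Plastina and M. Paternostro, npj Quantum Inf. **3**, 12 (2017).

[3] T. Sagawa and M. Ueda, Phys. Rev. Lett. **102**, 250602 (2009).

[4] K. Abdelkhalek, Y. Nakata and D. Reeb, arXiv:1609.06981.

[5] S. Minagawa, M. H. Mohammady, K. Sakai, K. Kato and F. Buscemi, arXiv:2308.15558.

[6] C. L. Latune and C. Elouard, arXiv:2402.16037.

[7] P. Kammerlander and J. Anders, Sci. Rep. **6**, 22174 (2016).

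[8] D. Morrone, F. Albarelli, V. Giovannetti, M. Paternostro and M. G. Genoni, arXiv:2608.20487.

[9] C. T. Li and A. El Gamal, IEEE Trans. Inf. Theory **64**, 6967 (2018).

[10] G. Flamich, S. M. Sriramu and A. B. Wagner, arXiv:2501.14053; C. T. Li, arXiv:2501.13736.

[11] K. Audenaert, F. Hiai and D. Petz, Acta Math. Hungar. **128**, 386 (2010); S. Friedland and S. Gaubert, Linear Algebra Appl. **438**, 3872 (2013).

[12] D. B. Wilson, Fields Inst. Commun. **26**, 141 (2000); M. Hegazy and C. T. Li, "Randomized quantization with exact error distribution," IEEE Information Theory Workshop (2022).

[13] J. Kleinberg and É. Tardos, J. ACM **49**, 616 (2002).

[14] J. M. Horowitz and J. M. R. Parrondo, New J. Phys. **13**, 123019 (2011).

[15] W. van Dam and P. Hayden, Phys. Rev. A **67**, 060302(R) (2003).
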